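\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

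\title{The optimal rate of propagation of chaos for reflected McKean--Vlasov equations with non-smooth convex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider diffusing particles in $\bR^d$ driven by a mean-field energy that is semiconvex along couplings. The energy need not be differentiable, continuous or finite. This covers reflection in convex domains, self-stabilizing interactions of arbitrary growth and convex constraints on the law. For $d\ge4$ we prove propagation of chaos at the rate $N^{-2/(d+1)}$ in squared Wasserstein distance, up to logarithms, with a constant that involves no modulus of regularity of the energy. For $d\le3$ we obtain $N^{-2/5}$.

The exponent $2/(d+1)$ is optimal for every $d\geq4$: it is attained by an explicit equation reflected in the unit ball. In particular, convex mean-field systems can converge polynomially more slowly than independent samples.
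\end{abstract}

\noindent\textbf{Keywords:} reflected McKean--Vlasov equations, propagation of chaos, displacement convexity, Wasserstein gradient flows, metric entropy

\noindent\textbf{MSC 2020 subject classifications:} Primary 60K35; secondary 60H10, 49Q22

\section{Introduction}

This paper concerns $N$ particles in $\bR^d$ that descend an energy $\cE$ of their empirical measure,
\begin{equation}\label{eq:formalPS}
dX^{i,N}_t=-\partial_\mu\cE(\mu^N_t)(X^{i,N}_t)\,dt+\sqrt2\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},
\end{equation}
and their convergence to the McKean--Vlasov equation
\begin{equation}\label{eq:formalMV}
d\bar X_t=-\partial_\mu\cE(\mu_t)(\bar X_t)\,dt+\sqrt2\,dW_t,\qquad \mu_t=\Law(\bar X_t).
\end{equation}
The energy may be non-differentiable and may equal $+\infty$, so the drift is a subgradient and contains reflection terms. The basic example is
\begin{equation}\label{eq:basic}
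\cE(\mu)=\int\Psi\,d\mu+\frac12\iint\Phi(x-y)\,\mu(dx)\mu(dy)\quad\text{if }\supp\mu\subset\cD,\qquad \cE(\mu)=+\infty\quad\text{otherwise},
\end{equation}
with $\cD$ closed and convex. It gives the gradient case of the reflected self-stabilizing diffusions of Adams, dos Reis, Ravaille, Salkeld and Tugaut \cite{ADRST}, a line of work that goes back to Sznitman \cite{Szn84}. Other energies constrain the law itself, as in \cite{BCCH}. The reflecting boundary then moves with the population.

\subsubsection*{Rates for the propagation of chaos}

The classical argument \cite{Szn91,CD} couples the particles with independent copies of $\bar X$. If the drift is Wasserstein--Lipschitz in the measure, the squared error is bounded by that of an independent sample. By Fournier and Guillin \cite{FG}, this is of order
\begin{equation}\label{eq:FGrate}
r_N=N^{-1/2}\ \ (d<4),\qquad r_N=N^{-1/2}\log N\ \ (d=4),\qquad r_N=N^{-2/d}\ \ (d>4).
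\end{equation}
In \cite{ADRST} the argument is extended to reflection in a convex domain and to a one-sided Lipschitz convolution term. That term must grow at most polynomially, a restriction the authors point out they could not remove, and any other dependence on the law must be Lipschitz. Faster rates for marginals hold under further structure or smoothness \cite{Lac,AL}. In mean field control, Munoz \cite{Mun} reaches the sampling rate for costs that are only Lipschitz in the $1$-Wasserstein distance.

The stability of \eqref{eq:formalPS} and \eqref{eq:formalMV}, however, requires only convexity \cite{AGS}. Carrillo, Delgadino and Pavliotis \cite{CDP} used this to prove a qualitative mean-field limit for semiconvex pair potentials. Without noise, Cavagnari, Savar\'e and Sodini \cite{CSS} treat general energies that are convex along couplings. In that case the empirical measure solves the limit equation exactly, so the initial sampling error is simply propagated. With noise it does not, and we know of no earlier rate for this class.

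\subsubsection*{Motivation and contributions}

We ask whether convexity alone forces a rate, and whether that rate is \eqref{eq:FGrate}. The first answer is yes and the second is no.

(i) Theorem \ref{thm:main} shows that, for every energy satisfying Assumption \ref{ass},
\[
\sup_{t\le T}\frac1N\bW^2\big(\Law(X^N_t),\mu_t^{\otimes N}\big)\le C(\log N)^c\,N^{-2/(d_*+1)},\qquad d_*=\max\{d,4\}.
\]
No growth or continuity condition is imposed. The constant depends on the energy only through its semiconvexity and its size at the initial law and near one Dirac mass.

(ii) Theorem \ref{thm:lower} gives, for each $d\ge4$, one fixed energy whose error is at least a constant times $N^{-2/(d+1)}(\log N)^{-2}$ for all large $N$. So the exponent in (i) is optimal.

The exponent comes from the boundary. The convex hull of $N$ uniform points in a ball misses a layer of width about $N^{-2/(d+1)}$. A convex energy can detect this layer and turn it into a drift of size $N^{-1/(d+1)}$. The same geometry governs log-concave density estimation \cite{KS,KDR}.

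For the upper bound we compare $N$ particles with $2N$ particles. A direct comparison loses in the exponent, because reflection forces are very large and act on very few particles. We therefore smooth the Gibbs weight by Gaussian convolution, one dyadic scale at a time. Smoothing at variance $\tau$ costs only $\tau$ per particle (Proposition \ref{prop:smooth}). At each scale, it commutes with duplicating the particles up to an error $N^{-2/(d_*+1)}$ (Lemma \ref{lem:commute}). The geometric input is an approximation of convex functions in a H\"older norm (Lemma \ref{lem:approx}).

Several tools are borrowed. The smoothing is the Polchinski flow \cite{BBD}, and the two kernels in Section \ref{sec:smooth} are those of the proximal sampler \cite{LST,CCSW}. The doubling of the time variable follows Kuznetsov \cite{Kuz}. Lemma \ref{lem:approx} refines the construction of Dudley and Bronshtein \cite{Dud,Bro}.

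Our results concern gradient drifts, constant noise and time marginals on a finite horizon. We do not determine the power of the logarithm, nor the optimal exponent for $d\le3$. Particular energies, such as smooth pair interactions, converge faster than the worst case.

\medskip
\textit{Outline.} Section \ref{sec:prelim} fixes the setting. Section \ref{sec:main} introduces the limit equation and states the upper bound, which is proved in Section \ref{sec:proof}. Section \ref{sec:lower} proves optimality. The appendices contain the a priori estimates and the construction of the limit.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the closed centred ball of radius $r$ in $\bR^d$, and $\bW$ for the quadratic Wasserstein distance on any Euclidean space. We set $m_2(\rho)=\int|x|^2d\rho$ and $\Ent(\rho)=\int\rho\log\rho$, with $\Ent(\rho)=+\infty$ if $\rho$ has no density. For $x\in(\bR^d)^N$, $|x|$ is the Euclidean norm and
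\[
\|x\|_1=\sum_i|x_i|,\qquad \|x\|_\infty=\max_i|x_i|,\qquad \mu_x=\frac1N\sum_i\delta_{x_i}.
\]
A function of $x$ is \emph{symmetric} if it is invariant under permutations of the $x_i$. The Legendre transform of $g$ is $g^*$. Throughout, $N\geq3$ and
\[
L=\log N,\qquad d_*=\max\{d,4\},\qquad \eps=\eps_N=N^{-2/(d_*+1)}.
\]
Constants $C$ depend only on $d$, the horizon $T$ and the parameters $\lambda,K$ below. We write $A\lesssim B$ if $A\le CB$, and $A\lap B$ if $A\le CL^cB$ with an absolute constant $c$.

\subsubsection*{Convex energies}

\begin{defn}[\cite{CSS}]
A functional $F:\mathcal P_2(\bR^d)\to(-\infty,\infty]$ is \emph{totally convex} if $X\mapsto F(\Law X)$ is convex on square-integrable random variables.
\end{defn}

\begin{assumption}\label{ass}
$\cE=F-\frac\lambda2m_2$, where $\lambda\ge0$ and $F:\mathcal P_2(\bR^d)\to[0,\infty]$ is lower semicontinuous and totally convex. For some $K\ge2$, and with $r=1/K$:
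\begin{itemize}
\item $F(\mu)\le K$ whenever $\supp\mu\subset B_r$;
\item the initial law satisfies $F(\mu_0)\le K$ and $\int e^{|x|/K}d\mu_0\le K$.
\end{itemize}
\end{assumption}

The first condition says that the constraints have non-empty interior.

\begin{example}
Up to an additive constant, the conditions on $\cE$ hold in the following cases and for their sums.
\begin{itemize}
\item The energy \eqref{eq:basic}, with $0$ in the interior of $\cD$, and with $\Psi,\Phi$ semiconvex, lower semicontinuous and finite near $0$. Double-well confinement, interactions of any growth and a hard bound on the distance between particles are all allowed.
\item The indicator of $\{\mu:\int g\,d\mu\le0\text{ for all }g\in\mathcal G\}$, where $\mathcal G$ is any family of convex functions on $\bR^d$ that are non-positive on a common ball $B_r$.
\item For $d\ge2$, any real-valued, continuous and displacement semiconvex energy. Such energies are semiconvex along all couplings \cite{CSS}.
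\end{itemize}
\end{example}

We shall use Jensen's inequality in the form
\begin{equation}\label{eq:jensen}
F\big(\Law\bE[Y\,|\,I]\big)\le F(\Law Y).
\end{equation}
Indeed, an average of copies of $Y$ that are independent given $I$ has energy at most $F(\Law Y)$. These averages converge in $L^2$ to $\bE[Y|I]$.

\subsubsection*{The particle system and the Skorokhod problem}

The function $V_N(x)=NF(\mu_x)$ is symmetric, convex and lower semicontinuous, and its domain has non-empty interior. We interpret \eqref{eq:formalPS} as
\begin{equation}\label{eq:PS}
dX_t=\lambda X_t\,dt-dk_t+\sqrt2\,dW_t,\qquad \int_0^t\la Z_s-X_s,dk_s\ra\le\int_0^t\big(V_N(Z_s)-V_N(X_s)\big)ds.
\end{equation}
Here $X$ and $k$ are continuous and adapted, $k$ has bounded variation, and the inequality holds for every continuous path $Z$. We use the following facts \cite{Cep}, \cite[Chapter 4]{PR}. There is a unique strong solution for each $X_0\in\overline{\operatorname{dom}V_N}$. Two solutions with the same noise satisfy $|X_t-X_t'|\le e^{\lambda t}|X_0-X_0'|$. The solution is the limit, as $\eta\to0$, of the equations in which $dk_t$ is replaced by $\nabla e_\eta V_N(X_t)dt$, where
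\[
e_\eta V(x)=\min_y\Big\{V(y)+\frac{|x-y|^2}{2\eta}\Big\}.
\]

Let $\xi^1,\xi^2,\dots$ be independent with law $\mu_0$, independent of the noise, and let $\xi=(\xi^i)_{i\le N}$. The \emph{particle system} $X^N$ is the solution of \eqref{eq:PS} started at the projection of $\xi$ onto $\overline{\operatorname{dom}V_N}$. If the sample satisfies the constraints, it simply starts at $\xi$.

In the proofs we start instead at the projection $\hat\xi^N$ of $\xi$ onto the symmetric closed convex set
\[
\mathcal C_N=\Big\{x:\ V_N(x)\le KN,\ \sum_ie^{|x_i|/K}\le KN\Big\}.
\]
This vector is exchangeable, with $|\hat\xi^N|^2\lesssim N$ and $\|\hat\xi^N\|_\infty\lesssim L$. Given $\xi$, let $I$ be a uniform index and couple $Y\sim\mu_0$ optimally with $\xi^I$. By \eqref{eq:jensen}, the vector $(\bE[Y|I=i])_i$ lies in $\mathcal C_N$. Hence
\begin{equation}\label{eq:init}
\bE|\hat\xi^N-\xi|^2\le N\,\bE\bW^2(\mu_\xi,\mu_0)\lesssim Nr_N\lesssim N\eps .
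\end{equation}
We used the bound $\bE\bW^2(\mu_\xi,\mu)\lesssim r_N$ of \cite{FG}, which holds for any law with bounded fifth moment.

\subsubsection*{Gradient flows}

For a convex function $a\geq0$ on $(\bR^d)^N$ with Lipschitz gradient, let $X^a$ solve
\begin{equation}\label{eq:Xa}
dX^a_t=\big(\lambda X^a_t-\nabla a(X^a_t)\big)dt+\sqrt2\,dW_t,\qquad X^a_0=\hat\xi^N,
\end{equation}
and let $\rho^a_t$ be its law. We also write $X^{V_N}$ and $\rho_t^{V_N}$ for \eqref{eq:PS} started at $\hat\xi^N$. The curve $\rho_t=\rho_t^a$ is the gradient flow of $\cF_a(\rho)=\int a\,d\rho-\frac\lambda2m_2(\rho)+\Ent(\rho)$ \cite[Section 11.2]{AGS}. Thus, for every $\nu$,
\begin{equation}\label{eq:EVI}
\frac{d}{dt}\frac12\bW^2(\rho_t,\nu)\le\cF_a(\nu)-\cF_a(\rho_t)+\frac\lambda2\bW^2(\rho_t,\nu).
\end{equation}
The metric speed of the flow is $\mathsf s(t)=\|\nabla\log\rho_t+\nabla a-\lambda x\|_{L^2(\rho_t)}$. Moreover $\frac d{dt}\cF_a(\rho_t)=-\mathsf s(t)^2$, and $e^{-\lambda t}\mathsf s(t)$ is non-increasing.

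Finally, let $\pi\propto\exp(-a(x)-|x-z|^2/2\tau)$ be a probability measure, with $a$ convex. Then $1$-Lipschitz functions are sub-Gaussian under $\pi$ with variance parameter $\tau$, and
\begin{equation}\label{eq:WI}
\bW^2(\rho,\pi)\le\tau^2\int|\nabla\log(\rho/\pi)|^2d\rho .
\end{equation}
Both facts follow from the logarithmic Sobolev inequality \cite{BGL}.

\section{The limit equation and propagation of chaos}\label{sec:main}

Assumption \ref{ass} is in force in this section and the next.

\subsection{Regularised potentials}

\begin{defn}
Let $\tau\in(0,1]$. A function $a:(\bR^d)^N\to[0,\infty)$ is \emph{$\tau$-regular} if it is symmetric and convex, $\nabla a$ is $\tau^{-1}$-Lipschitz, and $a(x)\le V_N(x)+C(N+|x|^2)$. Its \emph{weight} is
\[
w_a(x)=N+\la\nabla a(x),x\ra_++\sqrt\tau\,|\nabla a(x)|^2 .
\]
\end{defn}

A regular $a$ is at most $CN$ on $(B_r)^N$ and on $\mathcal C_N$. Use $a(y)\ge\la\nabla a(x),y-x\ra$ with $y\in(B_r)^N$ aligned with $\nabla a(x)$, and use $|\nabla a|^2\le2a/\tau$ at the origin. This gives
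\begin{equation}\label{eq:L1}
r\|\nabla a(x)\|_1\le\la\nabla a(x),x\ra+CN,\qquad |\nabla a(x)|\lesssim\tau^{-1}(\sqrt N+|x|).
\end{equation}
In particular $\|\nabla a\|_1\lesssim w_a$.

Three operations produce regular potentials. First, $e_\tau V_N$ is $\tau$-regular. Second, if $U$ is $\tau$-regular for $2N$ particles, then its restriction to the diagonal,
\[
U^\Delta(x)=\tfrac12U(x,x),
\]
is $\tau$-regular for $N$ particles, and $\nabla U(x,x)=(\nabla U^\Delta(x),\nabla U^\Delta(x))$. Since $V_{2N}^\Delta=V_N$, symmetry of the minimiser gives $(e_\tau V_{2N})^\Delta=e_\tau V_N$.

Third, let $\gamma_\tau$ be the centred Gaussian density with covariance $\tau I$, and set
\[
S_\tau a=-\log(e^{-a}*\gamma_\tau),\qquad \Pi^a_\tau(z,dx)=e^{S_\tau a(z)-a(x)}\gamma_\tau(z-x)\,dx .
\]
Then $S_\tau S_{\tau'}=S_{\tau+\tau'}$. If $X\sim\Pi_\tau^a(z,\cdot)$, then
\begin{equation}\label{eq:tweedie}
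\nabla S_\tau a(z)=\tau^{-1}(z-\bE X)=\bE\nabla a(X),\qquad \nabla^2S_\tau a(z)=\tau^{-1}I-\tau^{-2}\operatorname{Cov}(X).
\end{equation}
If $a$ is regular and $\tau\le1$, then $S_\tau a$ is $\tau$-regular. Convexity is Pr\'ekopa's theorem. For the upper bound, let $\zeta$ be uniform on $(B_r)^N$ and let $\nu$ be the law of $(1-\sqrt\tau)z+\sqrt\tau\zeta$. The Gibbs variational inequality gives
\[
S_\tau a(z)\le\int a\,d\nu+\mathrm{KL}\big(\nu\,|\,\gamma_\tau(\cdot-z)\big)\le V_N(z)+C(N+|z|^2).
\]
By the semigroup property, each potential used below comes from $V_N$ or $V_{2N}$ through at most four operations. The constant in the definition of regularity is therefore uniform.

\begin{lemma}\label{lem:apriori}
Let $a$ be $\tau$-regular and $X=X^a$. For $t\le3T$:
\begin{enumerate}
\item[(a)] $\bE|X^i_t|^5\lesssim1$ and $\bP(\|X_t\|_\infty>CL)\lesssim N^{-10}$;
\item[(b)] $\bE|X_t-X_0|^2+\bE\int_0^ta(X_s)ds\lesssim Nt$;
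\item[(c)] $\bE\int_0^Tw_a(X_s)ds\lesssim N\sqrt{\log(2/\tau)}$.
\end{enumerate}
Moreover, for $\eta\le1$ and $t\le T$,
\begin{equation}\label{eq:penal}
\bE\big|X^{e_\eta V_N}_t-X^{V_N}_t\big|^2\lesssim N\sqrt{\eta\log(2/\eta)} .
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:apriori}.

\subsection{The McKean--Vlasov equation}

We construct the solution of \eqref{eq:formalMV} by penalisation. The envelope $F_\eta(\mu)=\inf_\nu\{F(\nu)+\bW^2(\mu,\nu)/2\eta\}$ has a Lipschitz Lions derivative. So \eqref{eq:formalMV} with energy $F_\eta-\frac\lambda2m_2$ and initial value $\xi^1$ has a unique strong solution $\bar X^\eta$.

\begin{prop}\label{prop:limit}
As $\eta\to0$, $\bar X^\eta_t$ converges in $L^2$, uniformly in $t\le T$, to a limit $\bar X_t$. Its law $\mu_t$ satisfies $\int|x|^5d\mu_t\lesssim1$. It is the gradient flow of $\cF=\cE+\Ent$: for all $\nu$ and $0\le s<t\leq T$,
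\begin{equation}\label{eq:EVIlimit}
\tfrac12\bW^2(\mu_t,\nu)-\tfrac12\bW^2(\mu_s,\nu)\le\int_s^t\Big(\cF(\nu)-\cF(\mu_u)+\tfrac\lambda2\bW^2(\mu_u,\nu)\Big)du .
\end{equation}
If $\bar X^i$ is the copy of $\bar X$ driven by $(\xi^i,W^i)$, then $\bE|X^{V_N,i}_t-\bar X^i_t|^2\to0$ as $N\to\infty$.
\end{prop}

The proof is in Appendix \ref{app:limit}. Inequality \eqref{eq:EVIlimit} determines $(\mu_t)$ uniquely \cite{AGS}.

\subsubsection*{Main result: a rate from convexity alone}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there are a constant $C=C(d,T,\lambda,K)$ and an absolute constant $c$ such that, for all $N\ge3$,
\[
\sup_{t\le T}\Big\{\frac1N\bW^2\big(\Law(X^N_t),\mu_t^{\otimes N}\big)+\bE\,\bW^2(\mu^N_t,\mu_t)\Big\}\le C(\log N)^c\,N^{-2/(d_*+1)} .
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By the moment bounds we may assume that $N$ is large.

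\subsection{Gaussian smoothing of the dynamics}\label{sec:smooth}

The bound \eqref{eq:penal} costs $\sqrt\eta$ per particle. For Gaussian smoothing, and at the level of laws, the cost is linear in the parameter.

\begin{prop}\label{prop:smooth}
Let $a$ be $\tau'$-regular for some $\tau'$, let $N^{-1}\le\tau\le1$, and let $b=S_\tau a$. Then $\sup_{t\le T}\bW^2(\rho^a_t,\rho^b_t)\lap N\tau$.
\end{prop}

\begin{proof}
Write $\rho_t=\rho_t^a$, $\nu_t=\rho^b_t$ and $I_a(\rho)=\int|\nabla\log\rho+\nabla a|^2d\rho$.

\textbf{Step 1: speed of the flows.} Let $\tau/2\le t\le3T$. Let $\nu$ be the law of $(1-s)\hat\xi^N+s\zeta$, where $s=\min\{1,\sqrt t\}$ and $\zeta$ is independent and uniform on $(B_r)^N$. Then $\cF_a(\nu)\lesssim NL$. By Lemma \ref{lem:apriori}(b), $\bW^2(\rho_u,\nu)\lesssim Nt$ for $u\le t$. Integrating \eqref{eq:EVI} over $[0,t]$, and using that $\cF_a(\rho_u)$ decreases, gives $\cF_a(\rho_t)\lesssim NL$. Also $\cF_a(\rho_t)\ge-CN$, since $m_2(\rho_t)\lesssim N$.

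The energy identity on $[t/2,t]$ and the monotonicity of $e^{-\lambda t}\mathsf s(t)$ now give
\begin{equation}\label{eq:speed}
\mathsf s(t)^2+I_a(\rho_t)\lesssim NL/t,\qquad \tau\le t\le3T.
\end{equation}
The same holds for $\nu_t$, with $I_b$ in place of $I_a$.

\textbf{Step 2: two nearly equal distances.} Let $G(x,dz)=\gamma_\tau(z-x)dz$ and $\Pi=\Pi^a_\tau$. Both kernels contract $\bW$. For $\Pi$ this holds because \eqref{eq:WI} gives $\bW(\Pi(z,\cdot),\Pi(z',\cdot))\le|z-z'|$.

Under $\rho(dx)G(x,dz)$, the conditional law of $x$ given $z$ has density proportional to $\rho e^a$ with respect to $\Pi(z,\cdot)$. Under $\nu(dz)\Pi(z,dx)$, the conditional law of $z$ given $x$ has density proportional to $\nu e^b$ with respect to $G(x,\cdot)$. Applying \eqref{eq:WI} conditionally yields
\begin{equation}\label{eq:onestep}
\bW(\rho G\Pi,\rho)\le\tau I_a(\rho)^{1/2},\qquad \bW(\nu\Pi G,\nu)\le\tau I_b(\nu)^{1/2}.
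\end{equation}
Set $D_1(s,t)=\bW(\rho_s,\nu_t\Pi)$ and $D_2(s,t)=\bW(\rho_sG,\nu_t)$. The contraction property and \eqref{eq:onestep} give
\begin{equation}\label{eq:D1D2}
D_1\le D_2+\tau I_a(\rho_s)^{1/2},\qquad D_2\le D_1+\tau I_b(\nu_t)^{1/2}.
\end{equation}

The measure $e^{-a(x)}\gamma_\tau(z-x)dxdz$ has marginals $e^{-a}$ and $e^{-b}$, and conditional laws $G$ and $\Pi$. By the chain rule for entropy,
\[
\cF_b(\rho G)-\cF_a(\rho)\le\tfrac\lambda2\big(m_2(\rho)-m_2(\rho G)\big),\qquad \cF_a(\nu\Pi)-\cF_b(\nu)\le\tfrac\lambda2\big(m_2(\nu)-m_2(\nu\Pi)\big).
\]
The kernel $G$ increases every second moment by $dN\tau$. So the two right-hand sides add up to $\frac\lambda2(m_2(\nu)-m_2(\nu\Pi G))$. Apply \eqref{eq:EVI} to both flows, add, and use \eqref{eq:onestep}:
\begin{equation}\label{eq:sumEVI}
\partial_sD_1^2+\partial_tD_2^2\le\lambda(D_1^2+D_2^2)+C\tau\sqrt N\,I_b(\nu_t)^{1/2}.
\end{equation}

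\textbf{Step 3: doubling the time variable.} Fix $\theta\in[\tau,T]$. Put $\kappa=\sqrt{\tau\theta}\le\theta$ and $\delta=\sqrt{\tau NL}$. By \eqref{eq:speed}, on $[\theta,3\theta]$ both speeds, and also $I_a^{1/2}$ and $I_b^{1/2}$, are at most $C\delta/\kappa$. For $u\in[\theta,2\theta]$ let
\[
m(u)=\kappa^{-2}\iint_{[u,u+\kappa]^2}D_2^2\,ds\,dt,\qquad f(u)=(m(u)+\delta^2)^{1/2}.
\]
On this square, $|D_2-f(u)|\lesssim\delta$. By \eqref{eq:D1D2}, $|D_1-D_2|\lesssim\tau\delta/\kappa\le\delta$, and therefore $|D_1^2-D_2^2|\lesssim f(u)\tau\delta/\kappa$. We have
\[
\kappa^2m'(u)=\int_u^{u+\kappa}\!\big[D_2^2(u+\kappa,t)-D_2^2(u,t)\big]dt+\int_u^{u+\kappa}\!\big[D_2^2(s,u+\kappa)-D_2^2(s,u)\big]ds .
\]
Replace $D_2$ by $D_1$ in the first integral and use \eqref{eq:sumEVI}. This gives
\[
m'\lesssim f^2+\frac{\tau\sqrt N\,\delta}{\kappa}+\frac{\tau\delta}{\kappa^2}f\lesssim f^2+\frac\delta\theta f .
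\]
Hence $f'\lesssim f+\delta/\theta$, and $D_2(u,u)\le e^{C\theta}(D_2(\theta,\theta)+C\delta)$ for $u\in[\theta,2\theta]$.

For $t\le\tau$, Lemma \ref{lem:apriori}(b) gives $D_2(t,t)\lesssim\delta$. Iterating over the $O(L)$ values $\theta=2^j\tau\le T$ gives $D_2(t,t)\lesssim L\delta$ on $[0,T]$. Since $\bW^2(\rho_t,\rho_tG)\le dN\tau$, the claim follows.
\end{proof}

\subsection{Approximation of convex functions}

Let $\cK$ be the set of convex $1$-Lipschitz functions on $\bR^d$. The first bound below is classical \cite{Dud,Bro}. The second is the source of the exponent $2/(d+1)$.

\begin{lemma}\label{lem:approx}
Let $g\in\cK$, $n\ge2$ and $v=(\log n)/n$. There is a maximum $g_n$ of at most $n$ affine functions, each supporting $g$ at a point of $B_4$, such that $h=g-g_n$ satisfies
\[
0\le h(x)\lesssim v^{2/d},\qquad |h(x)-h(x')|\lesssim(v|x-x'|)^{2/(d+1)},\qquad x,x'\in B_1 .
\]
\end{lemma}

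\begin{proof}
Ellipsoids form a class of finite VC dimension. By the net theorem of Haussler and Welzl \cite{HW}, there is a set $\mathcal N\subset B_3$ of at most $n$ points that meets every ellipsoid in $B_3$ of volume at least $Cv$. By John's theorem, and with a larger $C$, it meets every convex body in $B_3$ of volume at least $Cv$.

Let $\Gamma(x,y)=g(x)+g^*(y)-\la x,y\ra\ge0$. Each $s\in\bR^d$ can be written uniquely as $s=x_s+y_s$ with $y_s\in\partial g(x_s)\subset B_1$. Define
\[
g_n(x)=\max_{s\in\mathcal N}\big(\la y_s,x\ra-g^*(y_s)\big),\qquad\text{so that}\qquad h(x)=\min_{s\in\mathcal N}\Gamma(x,y_s).
\]
On $B_1$ we have $0\le h\le10$. Fix $x\in B_1$ with $h(x)>0$, and put $\eta=h(x)/10$. Consider the convex sets
\[
Y=\{y:\Gamma(x,y)\le\eta\}\subset B_1,\qquad \Sigma=x+Y+B_{\sqrt\eta}\subset B_3 .
\]
If $s=x+y+w\in\Sigma$, then $(x-x_s)+(y-y_s)=-w$. Therefore
\[
\Gamma(x,y_s)\le\Gamma(x,y_s)+\Gamma(x_s,y)=\Gamma(x,y)+\la x-x_s,y-y_s\ra\le\eta+\tfrac14|w|^2<h(x).
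\]
So $\Sigma$ misses $\mathcal N$, and consequently
\[
\eta^{(d-1)/2}\big(\sqrt\eta+\operatorname{diam}Y\big)\lesssim\operatorname{vol}\Sigma\lesssim v .
\]
This proves the first bound.

Suppose that $g$ and $g_n$ are differentiable at $x$. Then $\Gamma(x,\nabla g(x))=0$ and $\Gamma(x,\nabla g_n(x))=h(x)$. Since $\Gamma(x,\cdot)$ is convex, $\operatorname{diam}Y\ge|\nabla h(x)|/10$. Thus $h^{(d-1)/2}|\nabla h|\lesssim v$ almost everywhere in $B_1$. So $h^{(d+1)/2}$ is $Cv$-Lipschitz on $B_1$, which implies the second bound.
\end{proof}

We combine this with chaining for sparse vectors.

\begin{lemma}\label{lem:chain}
Let $0<\gamma\le1/2$ and $0\in\cV\subset[-A,A]^N$. Suppose that for $2\le n\le2N$ the set $\cV$ is covered by $e^{CnL}$ balls of radius $An^{-\gamma}$ in the maximum norm. Let $\varsigma_i$ be independent uniform signs. With probability at least $1-CN^{-11}$,
\[
\sum_i\varsigma_iv_i\lap A\,\big(\#\{i:v_i\ne0\}\big)^{1-\gamma}\qquad\text{for all }v\in\cV .
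\]
\end{lemma}

\begin{proof}
Fix a power of two $m\le2N$. Let $\cV_m\subset\cV$ consist of the vectors with at most $m$ non-zero entries. For $2^j\le m$, choose a net of radius $2A2^{-j\gamma}$ \emph{inside} $\cV_m$, with at most $e^{C2^jL}$ points. For $j=0$ take the net $\{0\}$. Let $v^j$ be a nearest point to $v\in\cV_m$ in the $j$th net.

The increments $v^j-v^{j-1}$ have at most $2m$ non-zero entries, so their Euclidean norm is at most $CA2^{-j\gamma}\sqrt m$. By Hoeffding's inequality and a union bound, outside an event of probability $N^{-12}$ they all satisfy
\[
\sum_i\varsigma_i(v_i^j-v_i^{j-1})\lesssim A2^{-j\gamma}\sqrt{m2^jL}\le Am^{1-\gamma}\sqrt L .
\]
When $2^j=m$, the remainder $v-v^j$ has $\ell^1$ norm at most $4Am^{1-\gamma}$. Sum over the $O(L)$ levels $j$, and take a union bound over $j$ and $m$.
\end{proof}

\subsection{A symmetrisation estimate}

The next result is an approximate monotonicity between the drift of $N$ particles and the drift of half of a system of $2N$ particles. Nothing is assumed about the joint law of the two configurations.

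\begin{prop}\label{prop:sym}
Let $U$ be $\tau$-regular for $2N$ particles, with $\tau\ge N^{-1}$. Let $1\le R\lesssim L$ and $N^{-1}\le\sigma\le2R$. Let $A_1,\dots,A_N\subset B_R$ be deterministic compact sets of diameter at most $\sigma$. Suppose that $X,Y,Y'$ are random vectors in $(\bR^d)^N$ such that:
\begin{itemize}
\item the law of $(Y,Y')$ is invariant under each swap $Y^i\leftrightarrow Y'^i$;
\item $\bE(|X|^4+|Y|^4+|Y'|^4)\lap N^2$;
\item with probability at least $1-CN^{-10}$, for all $i$: $X^i\in A_i$, $Y^i,Y'^i\in B_R$ and $|Y^i-Y'^i|\le\sigma$.
\end{itemize}
Put $Q=\nabla U^\Delta(X)$, $(P,P')=\nabla U(Y,Y')$ and $w=N+\|(Q,P,P')\|_1+\sqrt\tau|(Q,P,P')|^2$. Then
\[
-\bE\la X-Y,Q-P\ra\lap\min\Big\{\Big(\frac{\sigma}{N\sqrt\tau}\Big)^{2/(d_*+1)},\Big(\frac1{N\sqrt\tau}\Big)^{2/d_*}\Big\}\,\bE w .
\]
\end{prop}

\begin{proof}
Let $(\gamma,\alpha)$ be either $(\frac2{d_*+1},\sigma^{2/(d_*+1)})$ or $(\frac2{d_*},1)$. In both cases $\gamma\le1/2$. We prove the bound with the factor $\alpha(N\sqrt\tau)^{-\gamma}$.

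Lower-case letters denote a realisation in the event of the third hypothesis. By \eqref{eq:L1}, all entries of $q,p,p'$ are then at most $CN^2$. So the dyadic parameter $M\in\{1,2,4,\dots\}$ below takes $O(L)$ values. Put $n_1=N$ and, for $M\ge2$,
\[
n_M=\#\{i:\max(|q_i|,|p_i|,|p_i'|)>M/2\}.
\]

\textbf{Step 1: a deterministic inequality.} With $\pi$ ranging over the permutations of $2N$ indices, set
\[
\Lambda_1=\max_\pi\la(q,q),\pi(y,y')\ra,\qquad \Lambda_2=\max_\pi\la(p,p'),\pi(x,x)\ra .
\]
Since $U$ is symmetric and convex,
\[
U(y,y')\ge U(x,x)+\Lambda_1-2\la q,x\ra,\qquad U(x,x)\ge U(y,y')+\Lambda_2-\la p,y\ra-\la p',y'\ra .
\]
Adding these gives
\begin{equation}\label{eq:mono}
\Lambda_1+\Lambda_2\le2\la q,x\ra+\la p,y\ra+\la p',y'\ra .
\end{equation}
Duality for the assignment problem provides finite convex functions $g$ and $\psi$ with
\[
\Lambda_1=\sum_i\big(2g^*(q_i)+g(y_i)+g(y_i')\big),\qquad \Lambda_2=\sum_i\big(2\psi(x_i)+\psi^*(p_i)+\psi^*(p_i')\big).
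\]
We may take $g=\max_j(\la q_j,\cdot\ra-g^*(q_j))$. At each of the $2N$ points $y_i,y_i'$, this maximum is attained by the slope assigned to that point in an optimal matching. Fenchel's inequality gives
\begin{equation}\label{eq:primal}
2\la q,y\ra\le\Lambda_1+\sum_i\big(g(y_i)-g(y_i')\big).
\end{equation}

For the other cross term we use conjugates localised to the sets $A_i$. For a continuous function $\phi$, put
\[
\phi^{[i]}(u)=\max_{z\in A_i}\big(\la u,z\ra-\phi(z)\big),\qquad v_i(\phi)=\phi^{[i]}(p_i)-\phi^{[i]}(p_i').
\]
Then
\begin{equation}\label{eq:osc}
|v_i(\phi)-v_i(\tilde\phi)|\le\osc_{A_i}(\phi-\tilde\phi).
\end{equation}
Let $M_i$ be the least dyadic $M\geq1$ with $|p_i|,|p_i'|\le M$. For these values of $M$, let $\psi_M(z)=\sup_{|u|\le M}(\la u,z\ra-\psi^*(u))$. Then $\psi_M\in M\cK$, $\psi_M\le\psi$, and $\psi_M^{[i]}\le\psi^*$ on $B_M$. Since $x_i\in A_i$, we have $\la p_i,x_i\ra\le\psi(x_i)+\psi_{M_i}^{[i]}(p_i)$. Hence
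\begin{equation}\label{eq:dual}
2\la p,x\ra\le\Lambda_2+\sum_iv_i(\psi_{M_i}).
\end{equation}
Combining \eqref{eq:mono}, \eqref{eq:primal} and \eqref{eq:dual}, we obtain
\begin{equation}\label{eq:det}
2\la x-y,q-p\ra\ge Z-\sum_i\big(g(y_i)-g(y_i')\big)-\sum_i\big(v_i(\psi_{M_i})-v_i(0)\big),
\end{equation}
where $Z=\la p,y\ra-\la p',y'\ra-\sum_iv_i(0)$. The variable $Z$ depends only on $(y,y')$ and changes sign when $y$ and $y'$ are exchanged. It therefore has mean zero.

\textbf{Step 2: the two sums.} Rescale Lemma \ref{lem:approx} to $B_R$, normalise functions to vanish at $0$, and round the coefficients of the affine pieces to multiples of $N^{-3}$. For each $2\le n\le2N$ this gives a family of $e^{CnL}$ functions with the following property. Every $\phi\in\cK$ has an approximant $\tilde\phi$ in the family such that
\[
\osc_A(\phi-\tilde\phi)\lap\alpha n^{-\gamma}\qquad\text{for all }A\subset B_R\text{ of diameter at most }\sigma .
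\]
Also $\osc_A\phi\le\sigma\lap\alpha$. In view of \eqref{eq:osc}, Lemma \ref{lem:chain} applies, with a constant $A\lap\alpha$, to each of the sets
\begin{align*}
\cV&=\big\{\big((\phi_1-\phi_2)(y_i)-(\phi_1-\phi_2)(y_i')\big)_i:\ \phi_1,\phi_2\in\cK\big\},\\
\cV^M&=\big\{\big(M^{-1}(v_i(M\phi)-v_i(0))\mathbf 1_{\{M_i=M\}}\big)_i:\ \phi\in\cK\big\}.
\end{align*}
These sets depend only on $(y,y')$. Swapping $y_i$ and $y_i'$ changes the sign of their $i$th coordinate and nothing else. The law of $(Y,Y')$ is unchanged by independent random swaps. Hence, outside a further event of probability $CN^{-10}$, the conclusion of Lemma \ref{lem:chain} holds for all these sets with every sign equal to $+1$.

Vectors in $\cV^M$ have at most $n_M$ non-zero entries. So the last sum in \eqref{eq:det} is $\lap\alpha\sum_MMn_M^{1-\gamma}$.

For the first sum, let $g_M$ be the maximum of those affine pieces of $g$ with $|q_j|\le M$. Set $g_M=0$ if there are none, and set $g_{1/2}=0$. Then $g=\sum_M(g_M-g_{M/2})$. For $M\ge2$, the difference $g_M-g_{M/2}$ vanishes at every point matched to a slope of norm at most $M/2$. It therefore defines a vector of $M\cV$ with at most $2n_M$ non-zero entries. So the first sum is also $\lap\alpha\sum_MMn_M^{1-\gamma}$.

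\textbf{Step 3: conclusion.} Markov's inequality gives $Mn_M\lesssim w$ and $\sqrt\tau M^2n_M\lesssim w$. Since $\gamma\le1/2$ and $w\ge N$,
\[
Mn_M^{1-\gamma}=(Mn_M)^{1-2\gamma}(M^2n_M)^\gamma\lesssim w^{1-\gamma}\tau^{-\gamma/2}\le(N\sqrt\tau)^{-\gamma}w .
\]
Sum over $M$ and take expectations in \eqref{eq:det}. By \eqref{eq:L1}, both $Z$ and $\la X-Y,Q-P\ra$ have $L^2$ norm $\lap N^2$. The exceptional events therefore contribute $\lap N^{-3}$, which is smaller than the claimed bound.
\end{proof}

\subsection{Smoothing commutes with duplication}

\begin{lemma}\label{lem:commute}
Let $2N^{-1}\le\tau\le1$ and let $U$ be $(\tau/2)$-regular for $2N$ particles. Put $a=(S_\tau U)^\Delta$ and $b=S_\tau(U^\Delta)$. If $\|z\|_\infty,\|z'\|_\infty\lesssim L$, then
\begin{equation}\label{eq:commute}
-\la z'-z,\nabla b(z')-\nabla a(z)\ra\lap\eps\,\big(w_a(z)+w_b(z')\big).
\end{equation}
Consequently $\sup_{t\le T}\bE|X^a_t-X^b_t|^2\lap N\eps$.
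\end{lemma}

\begin{proof}
\textbf{Step 1: the laws $\Pi_\tau$.} Put $h=U^\Delta$. Let $X\sim\Pi^h_\tau(z',\cdot)$, $m=\bE X$ and $Q=\nabla h(X)$. By \eqref{eq:tweedie}, $\bE Q=\nabla b(z')$ and $m=z'-\tau\nabla b(z')$.

The map $z'\mapsto m$ is $1$-Lipschitz and commutes with permutations. Comparing $z'$ with its image under a transposition gives $|m_i-m_j|\le|z_i'-z_j'|$. Also $|m|\lesssim\sqrt N+|z'|$ by \eqref{eq:L1}. Thus $\|m\|_\infty\lesssim L$. Sub-Gaussian concentration gives $\bE|X|^4\lap N^2$ and
\begin{equation}\label{eq:conc}
\bP\big(\|X-m\|_\infty>C\sqrt{\tau L}\big)\lesssim N^{-10}.
\end{equation}

Integration by parts gives $\bE\la Q,X-m\ra=dN-\tau^{-1}\bE|X-m|^2\le dN$. So $\bE\la Q,X\ra\le dN+\la\nabla b(z'),z'\ra$, and \eqref{eq:L1} yields $\bE\|Q\|_1\lesssim w_b(z')$.

Next, $\frac\tau2|\nabla h(x)-\nabla h(\tilde x)|^2\le\la\nabla h(x)-\nabla h(\tilde x),x-\tilde x\ra$. Apply this to two independent copies of $X$ and use \eqref{eq:conc}:
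\[
\tfrac\tau2\bE|Q-\bE Q|^2\le\bE\la Q,X-m\ra\lap\sqrt\tau\,\bE\|Q\|_1+N^{-3}.
\]
Altogether, $\bE[\|Q\|_1+\sqrt\tau|Q|^2]\lap w_b(z')$.

The same estimates hold for $(Y,Y')\sim\Pi^U_\tau((z,z),\cdot)$ and $(P,P')=\nabla U(Y,Y')$, with the weight $w_a(z)$. This law is invariant under swaps, so $\bE Y=\bE Y'=z-\tau\nabla a(z)$. Proposition \ref{prop:sym} therefore applies with $\sigma=C\sqrt{\tau L}$ and with $A_i$ a ball centred at $m_i$. For \emph{every} coupling of $X$ and $(Y,Y')$ it gives
\begin{equation}\label{eq:anycoupling}
-\bE\la X-Y,Q-P\ra\lap\eps\,\big(w_a(z)+w_b(z')\big).
\end{equation}

\textbf{Step 2: a coupling.} Run the stationary Langevin diffusions of these two laws, using the same Brownian motion for $X_s$ and $Y_s$. Then
\[
\frac12\frac d{ds}\bE|X_s-Y_s|^2=-\bE\la X_s-Y_s,Q_s-P_s\ra-\frac1\tau\bE\la X_s-Y_s,X_s-Y_s-(z'-z)\ra .
\]
Put $\Xi=\nabla b(z')-\nabla a(z)$, so that $\bE(X_s-Y_s)=z'-z-\tau\Xi$. By Jensen's inequality, the last term on the right, with its sign, is at most $\la z'-z-\tau\Xi,\Xi\ra\le\la z'-z,\Xi\ra$. The first term is bounded by \eqref{eq:anycoupling}. The long-time average of the left side is zero, because $\bE|X_s-Y_s|^2$ is bounded. This proves \eqref{eq:commute}.

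\textbf{Step 3: the dynamics.} With the same noise in \eqref{eq:Xa},
\[
\frac12\frac d{dt}|X^b_t-X^a_t|^2=\lambda|X^b_t-X^a_t|^2-\la X^b_t-X^a_t,\nabla b(X^b_t)-\nabla a(X^a_t)\ra .
\]
By Lemma \ref{lem:apriori}(a), inequality \eqref{eq:commute} applies outside an event of probability $CN^{-10}$. By \eqref{eq:L1}, that event contributes $\lap N^{-3}$ in expectation. Lemma \ref{lem:apriori}(c) and Gr\"onwall's inequality finish the proof.
\end{proof}

\subsection{The propagation of chaos result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For potentials $a,b$ on the same space, write $a\sim b$ if $\sup_{t\le T}\bW^2(\rho^a_t,\rho^b_t)\lap N\eps$. Choose $J\lesssim L$ so that the numbers $\tau_j=2^{j-J}\eps$ satisfy $\eps^2/2<\tau_0\le\eps^2$. For large $N$ we have $\tau_0\ge N^{-1}$. Define
\[
U_0=e_{\tau_0}V_{2N},\qquad U_j=S_{\tau_j}U_{j-1},\qquad h_j=U_j^\Delta\qquad(j\le J).
\]
Both $U_j$ and $h_j$ are $\tau_j$-regular.

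\textbf{Step 1: smoothing the two systems.} By \eqref{eq:penal}, $V_{2N}\sim U_0$ and $V_N\sim h_0$. Since $U_J=S_{\tau_1+\dots+\tau_J}U_0$ and $\tau_1+\dots+\tau_J\le2\eps$, Proposition \ref{prop:smooth} gives $U_0\sim U_J$. Proposition \ref{prop:smooth} and Lemma \ref{lem:commute} give
\[
h_{j-1}\sim S_{\tau_j}h_{j-1}\sim h_j\qquad(1\le j\le J),
\]
uniformly in $j$. Summing these $O(L)$ distances, we obtain $V_N\sim h_J$ and $V_{2N}\sim U_J$.

\textbf{Step 2: comparing the smoothed systems.} Let $X=X^{h_J}$ and $(Y,Y')=X^{U_J}$, where $X$ and $Y$ use the same Brownian motions. By \eqref{eq:init}, $\bE|X_0-Y_0|^2\lesssim N\eps$. The vector $(Y_t,Y'_t)$ is exchangeable. By Lemma \ref{lem:apriori}(a), Proposition \ref{prop:sym} applies at each time with $R=CL$, $A_i=B_R$, $\sigma=2R$ and $\tau=\eps$. Our choice of $\eps$ gives
\[
(N\sqrt\eps)^{-2/d_*}=\eps .
\]
Lemma \ref{lem:apriori}(c) and Gr\"onwall's inequality then yield $\sup_{t\le T}\bE|X_t-Y_t|^2\lap N\eps$.

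\textbf{Step 3: letting the number of particles grow.} Let $\rho_t^{M|N}$ be the law of the first $N$ coordinates of $X^{V_M}_t$. Steps 1 and 2 show that, for every $M$,
\[
M^{-1}\bW^2(\rho_t^{M|M},\rho_t^{2M|M})\le C(\log M)^c\eps_M .
\]
Two exchangeable laws have an exchangeable optimal coupling. So for $N\le M$ the same bound holds for $N^{-1}\bW^2(\rho_t^{M|N},\rho_t^{2M|N})$. Sum the square roots over $M=2^jN$, $j\ge0$. By Proposition \ref{prop:limit}, $\rho_t^{M|N}\to\mu_t^{\otimes N}$ as $M\to\infty$. Hence
\[
N^{-1}\bW^2(\rho_t^{V_N},\mu_t^{\otimes N})\lap\eps .
\]

Since $\hat\xi^N\in\operatorname{dom}V_N$ and projections are contractions, $|X^N_0-\hat\xi^N|\le|\xi-\hat\xi^N|$. By \eqref{eq:init} and the stability of \eqref{eq:PS}, the bound transfers to $X^N$. Finally, couple $X_t^N$ optimally with $Y\sim\mu_t^{\otimes N}$. The fifth moment bound on $\mu_t$ gives
\begin{equation}\label{eq:emp}
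\bE\bW^2(\mu^N_t,\mu_t)\le\frac2N\bW^2\big(\Law(X_t^N),\mu_t^{\otimes N}\big)+Cr_N,
\end{equation}
and the proof is complete.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

Let $d\ge4$, so that $\eps=N^{-2/(d+1)}$. Take $\lambda=0$ and let $\mu_0$ be the uniform law on $B_1$. For $\mu$ supported in $B_1$, set
\[
u(\mu)=\int_{\mathbb S^{d-1}}\max_{x\in\supp\mu}\la\theta,x\ra\,d\theta-1\in[-1,0],\qquad m(\mu)=m_2(\mu)-m_2(\mu_0),
\]
where $d\theta$ is the uniform probability on the sphere. Thus $1+u$ is half the mean width of the support. Put $\ell(\beta)=1/\log(e/\beta)$ and $\ell(0)=0$, and define
\begin{equation}\label{eq:example}
F(\mu)=1+\max_{0\le\beta\le1}\big\{(1-\ell(\beta))\,u(\mu)+\beta\,m(\mu)-\beta^2\big\}.
\end{equation}
Set $F(\mu)=+\infty$ if $\supp\mu\not\subset B_1$. The functionals $u$ and $m$ are totally convex and lower semicontinuous, and they enter with non-negative coefficients. Also $0\le F\le2$ on the domain of $F$. So Assumption \ref{ass} holds with $K=2$, and the particles start at $\xi$.

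\begin{theorem}\label{thm:lower}
For the energy \eqref{eq:example}, $\mu_t=\mu_0$ for all $t$. For every $T>0$ there is $c_0>0$ such that, for all large $N$,
\[
\sup_{t\le T}\bE\,\bW^2(\mu^N_t,\mu_t)\ge c_0\,\frac{N^{-2/(d+1)}}{(\log N)^2}.
\]
The same bound holds for $\sup_{t\le T}N^{-1}\bW^2(\Law(X_t^N),\mu_t^{\otimes N})$.
\end{theorem}

\begin{proof}
The last claim follows from the previous one and \eqref{eq:emp}, because $r_N=o(\eps/L^2)$.

\textbf{Step 1: the limit is stationary.} By Urysohn's inequality, the convex hull of $\supp\nu$ has volume at most $(1+u(\nu))^d\operatorname{vol}B_1$. Taking $\beta=0$ in \eqref{eq:example} gives
\[
\cF(\nu)\ge1+u(\nu)-d\log(1+u(\nu))+\Ent(\mu_0)\ge1+\Ent(\mu_0)=\cF(\mu_0).
\]
Thus $\mu_0$ minimises $\cF$, and \eqref{eq:EVIlimit} with $\nu=\mu_0$ shows that $\mu_t=\mu_0$.

\textbf{Step 2: the convex hull misses a layer.} Write $X=X^N$. It\^o's formula for $|X|^2$ gives $\bE\int_0^T\la X,dk\ra\lesssim N$. By \eqref{eq:PS}, $\bE\int_0^T\la Z,dk\ra\lesssim N$ for every continuous process $Z$ with $\|Z\|_\infty\le1$.

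Let $\chi(x)=\eps\exp((|x|^2-1)/2\eps)$. On $B_1$ we have $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\Delta\chi\ge0$. Moreover $\Delta\chi\gtrsim1/\eps$ where $|x|>1-\eps$. Let $n_t=\#\{i:|X^i_t|>1-\eps\}$. It\^o's formula for $\sum_i\chi(X^i_t)$ gives
\[
\bE\int_0^Tn_t\,dt\lesssim N\eps=\eps^{-(d-1)/2}.
\]
So $n_t\le C\eps^{-(d-1)/2}$ on a set of pairs $(t,\omega)$ of measure at least $3T/4$.

On this set, consider the spherical caps of angular radius $c_1\sqrt\eps$ around the directions of these $n_t$ particles. If $c_1$ is small, they cover at most half of the sphere. For $\theta$ outside the caps, $\max_i\la\theta,X^i_t\ra\le\max\{1-\eps,\cos(c_1\sqrt\eps)\}$. Hence $u(\mu^N_t)\le-c_2\eps$ on this set, for some $c_2>0$.

\textbf{Step 3: the layer produces a force.} Put $\beta_0=\sqrt{c_2\eps}/(2L)$. For large $N$ we have $\ell(\beta_0)\ge1/L$. Also $\ell'(\beta)=\ell(\beta)^2/\beta$ is decreasing on $(0,1/e]$.

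Suppose that $u\le-c_2\eps$ and $|m|\le\beta_0$. On $(0,\beta_0]$, the $\beta$-derivative of the expression in braces in \eqref{eq:example} is
\[
|u|\ell'(\beta)+m-2\beta\ge\frac{c_2\eps}{L^2\beta_0}-3\beta_0=\beta_0>0 .
\]
Every maximiser therefore satisfies $\beta\ge\beta_0$.

\textbf{Step 4: the force moves the empirical measure.} Let $0<\kappa\le1/4$, and suppose that
\begin{equation}\label{eq:contra}
\sup_{t\le T}\bE\bW^2(\mu_t^N,\mu_0)\le\kappa^2\beta_0^2 .
\end{equation}
We have $|m(\mu)|\le2\bW(\mu,\mu_0)$. By Markov's inequality and Step 2, there is a set of pairs $(t,\omega)$ of measure at least $T/2$ on which $\bW(\mu^N_t,\mu_0)\le\beta_0/2$ and Step 3 applies.

Fix a smooth function $f\ge0$ supported in $B_{1/2}$ with $c_3=d\int f\,d\mu_0>0$. Put $v(x)=(\nabla f(x_i))_i$ and $H(\mu)=2\int\la y,\nabla f(y)\ra\mu(dy)$, so that $H(\mu_0)=-2c_3$. There is $c_4>0$ such that $\bW(\mu_x,\mu_0)\le c_4$ implies both $H(\mu_x)\le-c_3$ and $\operatorname{conv}\{x_i\}\supset B_{3/4}$.

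For such $x$, a small displacement along $v(x)$ leaves $u$ unchanged and changes $m$ at rate $H(\mu_x)$. The directional derivative of the maximum in \eqref{eq:example} is then
\[
V_N'(x;v(x))=N\max_{\beta\text{ maximiser}}\beta H(\mu_x)\le-Nc_3\min_{\beta\text{ maximiser}}\beta\le0 .
\]
For every $x\in(B_1)^N$, the corresponding difference quotients are bounded by $CN$. By \eqref{eq:contra}, $\bP(\bW(\mu_t^N,\mu_0)>c_4)\lesssim\beta_0^2$. Take $Z=X+sv(X)$ in \eqref{eq:PS}, divide by $s$ and let $s\downarrow0$. For large $N$ this gives
\[
\frac1N\bE\int_0^T\la v(X_t),dk_t\ra\le-\frac{c_3T}2\beta_0+C\beta_0^2 .
\]
By It\^o's formula,
\[
\bE\int f\,d(\mu^N_T-\mu^N_0)-\int_0^T\bE\int\Delta f\,d\mu^N_t\,dt\ge\frac{c_3T}2\beta_0-C\beta_0^2 .
\]
The functions $f$ and $\Delta f$ are Lipschitz, and $\int\Delta f\,d\mu_0=0$. So \eqref{eq:contra} bounds the left side by $C\kappa\beta_0$. This is a contradiction when $\kappa$ is a small enough constant and $N$ is large.
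\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:apriori}}\label{app:apriori}

\textbf{Part (a).} Monotonicity of $\nabla a$, applied to $x$ and its image under a transposition, gives $\la x_i-x_j,\nabla_ia(x)-\nabla_ja(x)\ra\ge0$. By \eqref{eq:L1}, $\la\nabla a(x),x\ra\ge-CN$.

Let $\varphi$ be either $(1+|X^i-X^j|^2)^{1/2}$ or $(1+|X|^2/N)^{1/2}$. It\^o's formula gives $d\varphi\le C\varphi\,dt+d\mathsf M$, where $\mathsf M$ is a martingale with $d\la\mathsf M\ra\le C\,dt$. Hence $\varphi_t\lesssim\varphi_0+\sup_{s\le t}|\mathsf M_s|$, and the supremum is sub-Gaussian. Since $\hat\xi^N\in\mathcal C_N$ is exchangeable, $\varphi_0\lesssim L$ and $\bE\varphi_0^5\lesssim1$. Part (a) follows from
\[
|X^i|\le\frac{|X|}{\sqrt N}+\frac1N\sum_j|X^i-X^j| .
\]

\textbf{Part (b).} Apply It\^o's formula to $|X_t-X_0|^2$. Use $\la X_0-X_t,\nabla a(X_t)\ra\le a(X_0)-a(X_t)$, $a(X_0)\lesssim N$ and part (a).

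\textbf{Part (c).} Write $A_t=\nabla a(X_t)$. It\^o's formula for $|X_t|^2$ and \eqref{eq:L1} give
\begin{equation}\label{eq:budget}
\bE\int_0^T\big(\la A_t,X_t\ra_++\|A_t\|_1\big)dt\lesssim N .
\end{equation}
It remains to bound $\bE\int_0^T|A_t|^2dt$. For $t\le\tau$, the inequality $|A_0|^2\le2a(X_0)/\tau$ and part (b) give $\bE|A_t|^2\lesssim N/\tau$. So these times contribute at most $CN$.

Let $t\ge\tau$ and $s\in[t-\tau,t]$. Put $\Theta_{s,t}=\sqrt2(W_t-W_s)+\lambda\int_s^tX_udu$. Convexity and smoothness of $a$ give
\[
a(X_s)\ge a(X_t)+\la A_t,X_s-X_t\ra+\tfrac\tau2|A_t-A_s|^2,\qquad X_s-X_t=\int_s^tA_udu-\Theta_{s,t}.
\]
Use $\la A_t,A_u\ra\ge\frac12|A_t|^2-\frac12|A_t-A_u|^2$ and integrate in $s$. The terms $|A_t-A_u|^2$ are absorbed by the terms $\frac\tau2|A_t-A_s|^2$, leaving
\[
\frac{\tau^2}4|A_t|^2\le\int_{t-\tau}^t\big(\la A_t,\Theta_{s,t}\ra+a(X_s)-a(X_t)\big)ds .
\]
Let $l=\sqrt{\log(2/\tau)}$. Truncating the Brownian increments gives $\Theta_{s,t}=\Theta'+\Theta''$, with $\|\Theta'\|_\infty\lesssim l\sqrt\tau$ and $\bE|\Theta''|^2\lesssim N\tau^2$. By Young's inequality,
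\[
\bE|A_t|^2\lesssim\frac l{\sqrt\tau}\bE\|A_t\|_1+N+\frac1{\tau^2}\bE\int_{t-\tau}^t\big(a(X_s)-a(X_t)\big)ds ,
\]
where the last term carries a fixed positive constant. Integrate over $t\in[\tau,T]$. Since $a\ge0$, the last term telescopes to at most $\tau^{-1}\bE\int_0^\tau a(X_s)ds$, which is $\lesssim N$ by part (b). With \eqref{eq:budget} we obtain
\begin{equation}\label{eq:L2}
\bE\int_0^T|A_t|^2dt\lesssim Nl/\sqrt\tau ,
\end{equation}
which proves (c).

\textbf{Proof of \eqref{eq:penal}.} Write $X^\eta=X^{e_\eta V_N}$ and $A^\eta=\nabla e_\eta V_N(X^\eta)$. Then $A^\eta\in\partial V_N(X^\eta-\eta A^\eta)$. Monotonicity of $\partial V_N$ gives
\[
\la X^\eta-X^{\eta/2},A^\eta-A^{\eta/2}\ra\ge\la\eta A^\eta-\tfrac\eta2A^{\eta/2},A^\eta-A^{\eta/2}\ra\ge-\eta\big(|A^\eta|^2+|A^{\eta/2}|^2\big).
\]
By \eqref{eq:L2} and Gr\"onwall's inequality, $\bE|X^\eta_t-X_t^{\eta/2}|^2\lesssim N\sqrt{\eta\log(2/\eta)}$. Sum the square roots along $\eta,\eta/2,\eta/4,\dots$ to conclude. \qed

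\section{Proof of Proposition \ref{prop:limit}}\label{app:limit}

On an atomless probability space, $X\mapsto F_\eta(\Law X)$ is the Moreau envelope in $L^2$ of $X\mapsto F(\Law X)$. Its gradient is therefore $\eta^{-1}$-Lipschitz. By \cite[Propositions 5.25 and 5.36]{CD}, the gradient has the form $D_\eta(X,\Law X)$, where $D_\eta(\cdot,\mu)$ is $\eta^{-1}$-Lipschitz. Picard iteration in $C([0,T];L^2)$ then defines $\bar X^\eta$. Let $\mu^\eta_t$ be its law.

By \eqref{eq:jensen}, $NF_\eta(\mu_x)=e_\eta V_N(x)$, and so $\nabla_ie_\eta V_N(x)=D_\eta(x_i,\mu_x)$. An optimal coupling of $\mu_x$ and $\mu$, together with the two Lipschitz bounds, gives
\[
\frac1N\sum_i|D_\eta(x_i,\mu_x)-D_\eta(x_i,\mu)|^2\le4\eta^{-2}\bW^2(\mu_x,\mu).
\]
Couple $X^{e_\eta V_N}$ synchronously with independent copies $\bar X^{\eta,i}$. Gr\"onwall's inequality, \eqref{eq:init} and the law of large numbers in $\bW$ show that, for fixed $\eta$,
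\[
\sup_{t\le T}\bE\big|X_t^{e_\eta V_N,i}-\bar X^{\eta,i}_t\big|^2\to0\qquad(N\to\infty).
\]
The bound \eqref{eq:penal}, divided by $N$, is uniform in $N$. It follows that $(\bar X^\eta)$ is Cauchy, and that $X^{V_N,i}$ converges to the limit $\bar X^i$. The moment bound follows from Lemma \ref{lem:apriori}(a) and Fatou's lemma.

To prove \eqref{eq:EVIlimit}, integrate \eqref{eq:EVI} with $a=e_\eta V_N$ and test measure $\nu^{\otimes N}$, and divide by $N$. As $N\to\infty$, the normalised squared distances converge to $\bW^2(\mu^\eta_u,\nu)$. The normalised energies also converge, since $F_\eta$ is continuous with quadratic growth. The normalised entropy of $\rho_u^a$ is at least the entropy of its first marginal, and entropy is lower semicontinuous. Fatou's lemma thus gives \eqref{eq:EVIlimit} for $\mu^\eta$, with $F_\eta$ in place of $F$.

Finally, the continuous functionals $F_\eta$ increase to $F$ as $\eta\downarrow0$. Hence $F_\eta(\nu)\le F(\nu)$ and $\liminf_{\eta\to0}F_\eta(\mu_u^\eta)\ge F(\mu_u)$. A second use of Fatou's lemma completes the proof. \qed

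\end{document}
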